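# Intertwining operators for twisted Yangians at all parameters: poles, reducibility and spinor modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** For generic parameters, Khoroshkin and Nazarov attached to each element of the hyperoctahedral group an intertwining operator between tensor products of exterior powers, regarded as modules over $Y(\mathfrak{sp}_n)$ or $Y(\mathfrak{so}_n)$. We determine exactly where these operators are regular and where they are invertible, and exactly when the modules are cyclic or irreducible. We do the same for a third family of modules, which has a spin factor. This family realizes the spinor representations of $Y(\mathfrak{so}_n)$, which the earlier constructions omit. The composition multiplicities are Kazhdan–Lusztig numbers of types B, C and D.

## 1. Results

### 1.1. The modules

Let $\mathfrak g=\mathfrak{so}_n$ with $n\ge3$ and $\kappa=1$, or $\mathfrak g=\mathfrak{sp}_n$ and $\kappa=-1$. Put $i'=n+1-i$. Put $\theta_i=1$, except that $\theta_i=-1$ for $i>n/2$ in the symplectic case. Write $(A^t)_{ij}=\theta_i\theta_jA_{j'i'}$.

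Let $T(u)$ be the matrix of generators of $Y(\mathfrak{gl}_n)$, as in [KN1]. The twisted Yangian $Y=Y(\mathfrak g)$ is generated by the coefficients of $S(u)=T^t(-u)T(u)$. If $U$ is a $Y$-module and $P$ is a $Y(\mathfrak{gl}_n)$-module, then $Y$ acts on $U\otimes P$ by $T^t(-u)S(u)T(u)$.

The coefficient of $u^{-1}$ in $S(u)$ is the matrix $\Gamma=(e_{ij}-\theta_i\theta_je_{j'i'})$, whose entries span $\mathfrak g$. Each $\mathfrak g$-module is an *evaluation module* over $Y$, with $S(u)=1+\Gamma/(u+\kappa/2)$. Two modules are *similar* if their matrices $S(u)$, or $T(u)$, differ by a scalar series.

In the orthogonal case, let $r\in O_n$ exchange the two middle basis vectors if $n$ is even, and negate the middle one if $n$ is odd. It acts on $Y$ by $S(u)\mapsto rS(u)r$, and $U^r$ denotes the twist of $U$. In the symplectic case put $r=1$.

Let $\Lambda^k$ be the degree $k$ part of the Grassmann algebra in $x_1,\dots,x_n$, and let $X$ be the matrix $(x_i\partial_j)$. Let $P^k_z$ be the $Y(\mathfrak{gl}_n)$-module $\Lambda^k$ on which $T(u)$ acts as
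$$T_z(u)=1+(X+z-\tfrac12)/u .$$
It is similar to the module $P^k_{z-1/2}$ of [KN1].

Fix $m\ge1$. We treat three types.

| type | $\mathfrak g$ | evaluation module $V_0$ | dual Lie algebra $\mathfrak f$ |
|---|---|---|---|
| B | $\mathfrak{so}_n$ | spin, of highest weight $(\frac12,\dots,\frac12)$ | $\mathfrak{so}_{2m+1}$ |
| C | $\mathfrak{sp}_n$ | trivial | $\mathfrak{sp}_{2m}$ |
| D | $\mathfrak{so}_n$ | trivial | $\mathfrak{so}_{2m}$ |

Let $\Delta=\Delta^+\sqcup\Delta^-\subset\mathbb C^m$ be the root system of $\mathfrak f$, in the standard basis $\varepsilon_a$. Let $W$ be its Weyl group, and let $H\supseteq W$ be the group of all signed permutations.

A *parameter* is a pair $p=(\lambda,\mu)\in\mathbb C^m\times\mathbb C^m$ such that
$$\nu_a:=n/2+\mu_a-\lambda_a\in\{0,1,\dots,n\}\quad\text{for all }a.$$
The group $H$ acts diagonally on parameters. Put
$$V(p)=V_0\otimes P^{\nu_m}_{\mu_m}\otimes\dots\otimes P^{\nu_1}_{\mu_1}.$$
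Let $v_p$ be the tensor product of a fixed highest vector of $V_0$ and the vectors $x_1\cdots x_{\nu_a}$. If a pair $p$ is not a parameter, put $V(p)=0$. We use two conventions.

* In type B, if $n$ is even and $\sum\nu_a$ is odd, we replace $V(p)$ by $V(p)^r$. This changes the half-spin module but not the submodules.
* In type D, $V(p)$ is a module over $\hat Y=Y\rtimes\langle r\rangle$. In types B and C put $\hat Y=Y$. "Module" means $\hat Y$-module unless stated otherwise. Proposition 4 translates the results to $Y$.

The weight of $v_p$ has multiplicity one (see §2). Let $L(p)$ be the composition factor of $V(p)$ in which it occurs. Call $V(p)$ *cyclic* if $v_p$ generates it, and *cocyclic* if every nonzero submodule contains $v_p$.

### 1.2. What was known

The main construction of [KN1] gives intertwiners $V(p)\to V(\sigma p)$, $\sigma\in H$, in types C and D. It assumes that $\langle\mu,\alpha^\vee\rangle\notin\mathbb Z$ for all roots $\alpha$. Mudrov [Mu] proved irreducibility for products of skew modules under a similar non-integrality hypothesis.

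The strongest later results that I know are those of Khoroshkin–Nazarov [KN2] and Khoroshkin–Nazarov–Papi [KNP], again in types C and D. If $\lambda$ is dominant, the operator for $\sigma=-1$ is regular and its image is irreducible over $\hat Y$. This realizes all finite-dimensional irreducible $Y(\mathfrak{sp}_n)$-modules, but only those $Y(\mathfrak{so}_n)$-modules which integrate to $SO_n$. Molev's classification [Mo1] also contains spinor modules.

Joseph [J] classified the simple modules of the algebras $(U(\mathfrak f)\otimes\operatorname{End}E)^{\mathfrak f}$ and expressed their dimensions through Kazhdan–Lusztig polynomials. In the untwisted setting, the models for the theorems below are [AK], [NT] and [A].

### 1.3. Statements

Call $\alpha\in\Delta$ *critical* for $p$ if $\langle\lambda,\alpha^\vee\rangle$ and $\langle\mu,\alpha^\vee\rangle$ are positive integers and $(\lambda,s_\alpha\mu)$ is a parameter. The set of critical roots satisfies $\operatorname{Cr}(\sigma p)=\sigma\operatorname{Cr}(p)$.

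To make this explicit, put $\varepsilon_{-a}=-\varepsilon_a$, $\mu_{-a}=-\mu_a$ and $\nu_{-a}=n-\nu_a$. Every root is a positive multiple of some $\varepsilon_a-\varepsilon_b$ with $a,b\in\{\pm1,\dots,\pm m\}$. It is critical exactly when $d=\mu_a-\mu_b$ is an integer satisfying
$$\max(0,\nu_a-\nu_b)<d\le\min(\nu_a,\,n-\nu_b),$$
with $d$ even if $b=-a$ in type C.

**Theorem 1.** The following hold in all three types.

(a) Fix $\nu$ and $\sigma\in H$. There is a unique $Y$-intertwiner $I_\sigma(p):V(p)\to V(\sigma p)$ that is rational in $\mu$ and sends $v_p$ to $v_{\sigma p}$. Put $\Delta_\sigma=\Delta^+\cap\sigma^{-1}\Delta^-$. Then $I_\sigma$ is regular at $p$ if and only if $\operatorname{Cr}(p)\cap(-\Delta_\sigma)=\varnothing$. When regular, it is invertible if and only if $\operatorname{Cr}(p)\cap\Delta_\sigma=\varnothing$.

(b) $V(p)$ is cyclic if and only if $\operatorname{Cr}(p)\subset\Delta^+$. It is cocyclic if and only if $\operatorname{Cr}(p)\subset\Delta^-$.

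(c) $V(p)$ is irreducible if and only if $\operatorname{Cr}(p)=\varnothing$.

For example, in type B the module $V_0\otimes P^1_z$ is reducible exactly for $z=\frac12$ and $z=\frac{1-n}2$.

**Theorem 2.** Each $W$-orbit of parameters contains a $p$ with $\operatorname{Cr}(p)\subset\Delta^+$, and $L(p)$ depends only on the orbit. For such $p$,
$$L(p)\cong V(p)/\ker I_{-1}(p).$$
Up to similarity and twisting by $r$, every finite-dimensional irreducible $Y$-module, spinor or not, is some $L(p)$ or one of the two summands in Proposition 4.

Call $\lambda$ *dominant* if $\langle\lambda,\alpha^\vee\rangle\notin\mathbb Z_{<0}$ for all $\alpha\in\Delta^+$. Call a parameter $(\lambda,\mu)$ *reduced* if $\lambda$ is dominant and $\langle\mu,\alpha^\vee\rangle\le0$ for every $\alpha\in\Delta^+$ orthogonal to $\lambda$. These pairings are integers, because $\lambda-\mu$ is an integral weight.

Let $M_\mu$ and $L_\mu$ be the Verma and simple $\mathfrak f$-modules of highest weight $\mu-\rho$.

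**Theorem 3.** The class $[V(p)]$ in the Grothendieck group depends only on $Wp$, and this orbit contains a reduced parameter. For reduced $(\lambda,\mu)$,
$$[V(\lambda,\mu)]=\sum_{\mu'\in W\mu,\ (\lambda,\mu')\text{ reduced}}[M_\mu:L_{\mu'}]\,[L(\lambda,\mu')],$$
and the simple modules on the right are pairwise non-isomorphic.

Write $\mu=w\mu^-$, with $\mu^-$ antidominant and $w$ of minimal length in the integral Weyl group of $\mu$. With the Kazhdan–Lusztig polynomials of that group,
$$[L(\lambda,\mu)]=\sum_{x\le w}(-1)^{\ell(w)-\ell(x)}P_{x,w}(1)\,[V(\lambda,x\mu^-)].$$

In type D, call $p$ *split* if $\mu_a=0$ and $\nu_a=n/2$ for some $a$.

**Proposition 4.** In type D, $L(p)$ is irreducible over $Y$ if $p$ is not split. If $p$ is split, it is the sum of two non-isomorphic irreducible $Y$-modules exchanged by $r$. The module $V(p)$ is cyclic, cocyclic or irreducible over $Y$ if and only if it is so over $\hat Y$ and $p$ is not split.

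**What is new.** Theorem 1 replaces the genericity and dominance hypotheses of [KN1, KN2, KNP] by necessary and sufficient conditions, for every $\sigma$. All the type B results are new, and they complete the realization of irreducible modules begun in [KN2]. Corollary 11 extends Mudrov's theorem to arbitrary irreducible factors, with finitely many exceptional hyperplanes.

In types C and D, Theorem 2 for dominant $\lambda$ and the splitting of $L(p)$ are due to [KN2, KNP], and Theorem 3 makes explicit a combination of [KN2] and [J]. For split $p$, Theorem 3 gives the dimension of each summand, but only the sum of their characters.

Standard facts about category $\mathcal O$ are taken from [H].

## 2. Elementary properties

Let $T_a(u)$ denote $T_{\mu_a}(u)$ acting in the factor $P^{\nu_a}_{\mu_a}$, and let $K(u)$ denote $S(u)$ on $V_0$. Before any twist by $r$, the action on $V(p)$ is
$$S(u)=T_1^t(-u)\cdots T_m^t(-u)\,K(u)\,T_m(u)\cdots T_1(u).\tag{1}$$

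**The top vector.** Let $h=\operatorname{diag}(\frac{n+1}2-i)\in\mathfrak g$. Its largest eigenvalue on $\Lambda^k$ is $k(n-k)/2$, attained only on the line of $x_1\cdots x_k$. On $V_0$ its largest eigenvalue is attained only on the highest line.

Put $h_p=rhr$ if $V(p)$ has been twisted, and $h_p=h$ otherwise. We have $\nu_a(n-\nu_a)=n^2/4-(\lambda_a-\mu_a)^2$. So there is a constant $t_0$, independent of $p$, for which $t(p)=t_0-\frac12|\lambda-\mu|^2$ has the following property.

> **(T)** The eigenvalues of $h$ and $rhr$ on $V(p)$ are at most $t(p)$, and $v_p$ spans the $t(p)$-eigenspace of $h_p$.

Both $t(p)$ and $h_p$ are constant on $H$-orbits.

**The Hodge star.** The automorphism $x_i\mapsto\theta_i\partial_{i'}$, $\partial_i\mapsto\theta_ix_{i'}$ is conjugation by an invertible operator $*$ on the Grassmann algebra. This operator maps $\Lambda^k$ to $\Lambda^{n-k}$, and $x_1\cdots x_k$ to a multiple of $x_1\cdots x_{n-k}$. Since $*X^t*^{-1}=1-X$, we have
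$$*\,T_z^t(-u)\,*^{-1}=T_{-z}(u),\qquad *\,T_z(u)\,*^{-1}=T^t_{-z}(-u).\tag{2}$$
In the orthogonal case $*r=-r*$, because $r$ commutes with the automorphism and acts on $\Lambda^n$ by $-1$.

**Lemma 5.** $V(p)$ is cyclic if and only if $V(-p)$ is cocyclic. This holds both over $\hat Y$ and over $Y$.

*Proof.* We may ignore the twist by $r$. Take the contravariant bilinear form on $V_0$, and on each $\Lambda^k$ the form with orthonormal monomials. In every factor of (1), the adjoint of the $(i,j)$ entry is the $(j,i)$ entry. So the adjoint of $S_{ij}(u)$ is the $(j,i)$ entry of the product (1) taken in reverse order.

By (2), applying $*$ in each exterior power turns this reversed product into $S(u)$ on $V(-p)$. We obtain a perfect pairing of $V(p)$ with $V(-p)$ in which $S_{ij}(u)$ is adjoint to $S_{ji}(u)$. In type D, $r$ is adjoint to $\pm r$. Hence annihilators of submodules are submodules.

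Since $h$ is self-adjoint, (T) shows that a submodule contains $v_p$ exactly when its annihilator does not contain $v_{-p}$. ∎

## 3. The modules $V(p)$ from Verma modules

In types C and D, Lemmas 6 and 7 are results of [KN1] and [KN2] respectively. The proofs here cover type B as well.

Let $N=2m+1$ in type B and $N=2m$ otherwise. For indices $a\le N$ define $a'=N+1-a$, and define signs $\eta_a$ in the same way as $\theta_i$. Then $\mathfrak f$ is spanned by the elements $F_{ab}=e_{ab}-\eta_a\eta_be_{b'a'}$. Those with $a<b$ span $\mathfrak n^+$, and those with $a>b$ span $\mathfrak n^-$. For $a\le m$ we have $\rho(F_{aa})=(N+1-\kappa)/2-a$. Let $G=O_N$ or $Sp_N$ be the corresponding group.

Let $\mathcal C$ be the Clifford algebra on generators $\phi_{ia}$, for $i\le n$ and $a\le N$, with
$$\psi_{ai}:=\eta_a\theta_i\phi_{i'a'},\qquad \phi_{ia}\psi_{bj}+\psi_{bj}\phi_{ia}=\delta_{ab}\delta_{ij}.$$
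The group $G$ acts on $\mathcal C$. Under this action the $\psi_{ai}$ transform like the standard basis $\mathbf e_a$ of $\mathbb C^N$, and the $\phi_{ia}$ like the dual basis $\mathbf e^a$. The action of $\mathfrak f$ is by commutators, through the usual quadratic homomorphism
$$\zeta(F_{ab})=\sum_k\psi_{ak}\phi_{kb}-\delta_{ab}\,n/2 .$$

For $a\le m$, let $\phi_{ia}=x_{ai}$ and $\psi_{ai}=\partial_{ai}$ act on the Grassmann algebra $\Lambda$ in the $x_{ai}$. In types C and D put $E=\Lambda$. Then $\mathcal C=\operatorname{End}E$.

In type B, take a simple module $\mathbb S$ over the Clifford algebra on the remaining generators $\phi_{i,m+1}$. On it, $\Gamma_{ij}=\phi_{i,m+1}\psi_{m+1,j}-\delta_{ij}/2$ gives the $\mathfrak g$-module $V_0$ for odd $n$, and $V_0\oplus V_0^r$ for even $n$. Let these generators act on $\mathbb S\otimes\Lambda$ as $\phi_{i,m+1}\otimes(-1)^{\deg}$. Put
$$E=V_0\otimes\Lambda\quad(n\text{ odd}),\qquad E=V_0\otimes\Lambda^{\rm even}\oplus V_0^r\otimes\Lambda^{\rm odd}\quad(n\text{ even}).$$
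This is a spin or half-spin module of the even subalgebra $\mathcal C_0$, so $\mathcal C_0\to\operatorname{End}E$ is onto.

In all types $E$ is an $\mathfrak f$-module through $\zeta$. For $a\le m$, the element $F_{aa}$ acts as $n/2$ minus the degree in $x_{a1},\dots,x_{an}$. Thus the weight space $E_{\lambda-\mu}$ is identified with the vector space $V(\lambda,\mu)$. In the twisted case we use the isomorphism $V_0^r\otimes P\cong(V_0\otimes P)^r$ given by the action of $r$ on the product $P$ of exterior powers.

Put $A=(U(\mathfrak f)\otimes\operatorname{End}E)^{\mathfrak f}$. For $Z\in\mathcal O$, this algebra acts on
$$\mathcal F_\lambda Z=\big((Z\otimes E)/\mathfrak n^-(Z\otimes E)\big)_{\lambda-\rho}.$$
Form the matrices $\Phi=(\phi_{ia})$, $\Psi=(\psi_{ai})$ and $F=(F_{ab})$, and set
$$\Sigma(u)=1+\Phi\,(u+c+F)^{-1}\Psi,\qquad c=(\kappa-N)/2 .$$
The coefficients of $\Sigma_{ij}(u)$ are even and $G$-invariant, so they define elements of $A$.

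**Lemma 6.** There is an identification $\mathcal F_\lambda M_\mu=V(\lambda,\mu)$ under which $\Sigma(u)=\chi_\mu(u)S(u)$. The scalar series $\chi_\mu(u)$ has leading term $1$ and depends only on $H\mu$.

*Proof.* Let $1_\mu\in M_\mu$ be the highest vector. For a finite-dimensional $\mathfrak f$-module $E'$, the module $M_\mu\otimes E'$ is free over $U(\mathfrak n^-)$ on $1_\mu\otimes E'$. Its coinvariants are therefore $E'$. Taking $E'=E$ gives the identification.

Put $Z=M_\mu\otimes E$. The following maps between $Z$ and $(\mathbb C^N)^*\otimes Z$ are $\mathfrak f$-linear:
$$z\mapsto\sum_a\mathbf e^a\otimes\psi_{aj}z,\qquad \mathbf e^b\otimes z\mapsto\sum_a\mathbf e^a\otimes(F_{ab}\otimes1)z,\qquad \mathbf e^a\otimes z\mapsto\phi_{ia}z .$$
So we may pass to coinvariants separately in each factor of $\Phi(u+c+F)^{-1}\Psi$. The first and third maps keep their form.

Apply the second map to $\mathbf e^b\otimes1_\mu\otimes w$. The terms with $a<b$ vanish. The term $a=b$ multiplies the vector by $(\mu-\rho)(F_{bb})$. For $a>b$ we have $F_{ab}\in\mathfrak n^-$ and $-F_{ab}\mathbf e^a=(1-\kappa\delta_{ab'})\mathbf e^b$. So in the coinvariants
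$$\mathbf e^a\otimes F_{ab}1_\mu\otimes w\equiv(1-\kappa\delta_{ab'})\,\mathbf e^b\otimes1_\mu\otimes w-\mathbf e^a\otimes1_\mu\otimes\zeta(F_{ab})w .$$

Thus $u+c+F$ becomes $\operatorname{diag}(u+d_b)-R$, where $R$ is the strictly lower triangular part of $\Psi\Phi$ and
$$d_b=c+(\mu-\rho)(F_{bb})+N-b-\kappa\,[b<b'].$$
Here a bracket equals $1$ if its condition holds and $0$ otherwise. Substituting $c$ and $\rho$ gives
$$d_a=\mu_a-\tfrac12,\quad d_{a'}=-\mu_a-\tfrac12\quad(a\le m),\qquad d_{m+1}=0\ \text{ in type B}.$$

Let $\Phi_a$ be the $a$-th column of $\Phi$, and $\Psi_a$ the $a$-th row of $\Psi$. Then $R_{ab}=\Psi_a\Phi_b$ for $a>b$. Expanding the inverse as a geometric series gives
$$\Sigma(u)=\sum_{k\ge0}\ \sum_{a_1>\dots>a_k}\frac{\Phi_{a_1}\Psi_{a_1}}{u+d_{a_1}}\cdots\frac{\Phi_{a_k}\Psi_{a_k}}{u+d_{a_k}}
=\Big(1+\frac{\Phi_N\Psi_N}{u+d_N}\Big)\cdots\Big(1+\frac{\Phi_1\Psi_1}{u+d_1}\Big).$$

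For $a\le m$ we have $\Phi_a\Psi_a=X_a$ and $\Phi_{a'}\Psi_{a'}=1-X_a^t$, where $X_a=(x_{ai}\partial_{aj})$. The factors with indices $a$ and $a'$ are therefore
$$\frac{u}{u+\mu_a-\frac12}\,T_a(u)\qquad\text{and}\qquad\frac{u}{u-\mu_a-\frac12}\,T^t_a(-u).$$
In type B the middle factor is $(1+\frac1{2u})K(u)$. Comparison with (1) proves the lemma, with
$$\chi_\mu(u)=\prod_{a=1}^m\frac{u^2}{(u-\frac12)^2-\mu_a^2},$$
multiplied by $1+\frac1{2u}$ in type B. ∎

**Lemma 7.** The algebra $A$ is generated by $U(\mathfrak f)^G$, the coefficients of $\Sigma(u)$ and, in type D, the operator $r$ on $E$.

*Proof.* We use invariant theory, as in [KN2]. The associated graded algebra of $U(\mathfrak f)\otimes\mathcal C$ is $S(\mathfrak f)\otimes\Lambda(\mathbb C^N\otimes\mathbb C^n)$. By the first fundamental theorem for $G$, its invariants are spanned by complete contractions of the $\mathbb C^N$-indices.

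Such a contraction is, up to sign, a product of closed chains $\operatorname{tr}F^k$ and open chains $(\Phi F^k\Psi)_{ij}$. The same expressions define invariants of $U(\mathfrak f)\otimes\mathcal C$. By induction on degree they generate $(U(\mathfrak f)\otimes\mathcal C)^G$. The open chains are linear combinations of coefficients of $\Sigma(u)$.

In type C this finishes the proof, as $G$ is connected.

In type B we have $G=SO_N\times\{\pm1\}$, and $-1$ acts on $\mathcal C$ by parity. So the invariant algebra is $(U(\mathfrak f)\otimes\mathcal C_0)^{\mathfrak f}$. It maps onto $A$ by complete reducibility.

In type D, let $e\in\mathbb C^n$ be a nonzero vector negated by $r$. Let $\omega\in\mathcal C$ be the product of an orthogonal basis of $\mathbb C^N\otimes e$. Since $N$ is even, $\omega$ and $r$ induce the same automorphism of $\mathcal C=\operatorname{End}E$, so they are proportional. Hence $G$ acts on $r$ by the determinant, and $A=A^G\oplus A^Gr$. ∎

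The character by which $U(\mathfrak f)^G$ acts on $M_\mu$ depends only on $H\mu$. So Lemmas 6 and 7 give the following.

> **(S)** The $A$-submodules of $V(\lambda,\mu)$ are its $\hat Y$-submodules. If $\mu'\in H\mu$, a map between subquotients of $V(\lambda,\mu)$ and $V(\lambda',\mu')$ is $A$-linear if and only if it is $\hat Y$-linear.

## 4. Dominant parameters

In this section $\lambda$ is dominant. The next lemma follows Bernstein–Gelfand [BG] and Joseph [J]; see also [AS].

**Lemma 8.** The functor $\mathcal F_\lambda$ is exact. Each vector of $\mathcal F_\lambda M_\mu$ outside $\mathcal F_\lambda(\operatorname{rad}M_\mu)$ generates $\mathcal F_\lambda M_\mu$ over $A$. The nonzero modules $\mathcal F_\lambda L_\mu$ are simple and pairwise non-isomorphic.

*Proof.* For $Z\in\mathcal O$, decompose $Z\otimes E$ by linkage classes. Only the summand for the class of $\lambda$ has singular vectors or coinvariants of weight $\lambda-\rho$. That summand has no weight higher than $\lambda-\rho$, so both spaces equal its $(\lambda-\rho)$-weight space. Therefore
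$$\mathcal F_\lambda Z\cong\operatorname{Hom}_{\mathfrak f}(M_\lambda,Z\otimes E)\cong\operatorname{Hom}_{\mathfrak f}(Q,Z),\qquad Q=M_\lambda\otimes E^* .$$
The module $Q$ is projective in $\mathcal O$, which gives exactness.

We use the known fact that $U(\mathfrak f)$ maps onto the ad-finite part of $\operatorname{End}_{\mathbb C}M_\lambda$; see [BG] or [J, §3.2]. It follows that every $e\in\operatorname{End}_{\mathfrak f}Q$ comes from $(U(\mathfrak f)\otimes\operatorname{End}E^*)^{\mathfrak f}$. So $e$ extends to an endomorphism of the functor $-\otimes E^*$ on all $\mathfrak f$-modules. By adjunction we get an endomorphism of $-\otimes E$, that is, an element of $A$. This element acts on every $\operatorname{Hom}(Q,Z)$ by composition with $e$.

A map $Q\to M_\mu$ whose image is not in the radical is onto. By projectivity, every map $Q\to M_\mu$ is obtained from it by composing with some $e$. This proves the generation statement, and with it the simplicity.

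If $\mathcal F_\lambda L_\mu\ne0$, the projective cover of $L_\mu$ is a summand of $Q$. The idempotent of this summand acts nontrivially on $\mathcal F_\lambda L_\mu$, and as zero on $\mathcal F_\lambda L_{\mu'}$ for $\mu'\neq\mu$. ∎

**Proposition 9.** Let $p=(\lambda,\mu)$ be a parameter with $\lambda$ dominant.

1. $V(p)$ is cyclic, and $Wp$ contains a reduced parameter with the same $\lambda$.
2. $\mathcal F_\lambda L_\mu$ is $L(p)$ if $p$ is reduced, and is zero otherwise.
3. $V(p)$ is irreducible if and only if $\operatorname{Cr}(p)=\varnothing$.

*Proof.* Suppose that $p$ is not reduced. Take $\alpha\in\Delta^+$ with $s_\alpha\lambda=\lambda$ and $\langle\mu,\alpha^\vee\rangle>0$. The proper inclusion $M_{s_\alpha\mu}\subset M_\mu$ gives an injection $V(s_\alpha p)\to V(p)$. The dimensions are equal, so this is an isomorphism and $\mathcal F_\lambda L_\mu=0$. By (T), it matches the lines of $v_{s_\alpha p}$ and $v_p$.

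Since $s_\alpha\mu<\mu$, finitely many such steps lead to a reduced parameter. So we may assume that $p$ is reduced.

By the theorems of Verma and Bernstein–Gelfand–Gelfand, the simple subquotients of $\operatorname{rad}M_\mu$ are those of its submodules $M_{s_\alpha\mu}$, where $\alpha\in\Delta^+$ and $d=\langle\mu,\alpha^\vee\rangle\in\mathbb Z_{>0}$. For these $\alpha$, the number $\langle\lambda,\alpha^\vee\rangle$ is a positive integer, because $p$ is reduced. Hence $\mathcal F_\lambda M_{s_\alpha\mu}\ne0$ exactly when $\alpha$ is critical. In that case
$$|\lambda-s_\alpha\mu|^2-|\lambda-\mu|^2=2d\,(\lambda,\alpha)>0 .$$

By (T), the eigenvalue $t(p)$ of $h_p$ does not occur in $\mathcal F_\lambda(\operatorname{rad}M_\mu)$. So $v_p$ lies outside this submodule. Lemma 8 and (S) now give 1 and 2.

All critical roots are positive, since $\lambda$ is dominant. Thus $\mathcal F_\lambda(\operatorname{rad}M_\mu)=0$ exactly when $\operatorname{Cr}(p)=\varnothing$, which is 3. ∎

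## 5. Intertwining operators

### 5.1. Construction

The group $H$ is generated by the transpositions $s_a=(a,a+1)$, $a<m$, and the change $s_m$ of the last sign. Each generator is the reflection in a simple root of $\Delta$, except for $s_m$ in type D, which preserves $\Delta^+$. We construct $I_s$ for each generator, normalized by $v_p\mapsto v_{sp}$. The twist by $r$ in type B is the same on both sides and can be ignored.

*The generators $s_a$, $a<m$.* For $z-w\notin\mathbb Z$, the $Y(\mathfrak{gl}_n)$-modules $P^k_z\otimes P^l_w$ and $P^l_w\otimes P^k_z$ are irreducible and isomorphic. The normalized isomorphism is the usual $R$-matrix, a rational function of $z-w$; see [NT] or [KNP, §1.3]. We apply it in the two factors concerned. It commutes with $\mathfrak{gl}_n$, and hence with $r$.

*The generator $s_m$.* It is enough to treat $m=1$ and then tensor with the identity. Write $k=\nu_1$ and $z=\mu_1$.

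In type D we have $\sum_jx_jx_{j'}=\sum_j\partial_j\partial_{j'}=0$, which gives $XX^t=X=X^tX$. So the matrices $T_z(u)$ and $T_z^t(-u)$ commute. By (2), a multiple of $*$ is the required operator. It is constant and invertible, and it anticommutes with $r$.

In types B and C, both $V_0\otimes P^k_z$ and $V_0\otimes P^{n-k}_{-z}$ are irreducible for $2z\notin\mathbb Z$, by Proposition 9. We use the standard formula for a product of highest vectors [Mo2, §4.2]. It says that $S_{ij}(u)v_p=0$ for $i<j$. For $i\ge i'$, the eigenvalue of $S_{ii}(u)$ on $v_p$ is the product of those of $K_{ii}(u)$, $T_{ii}(u)$ and $T_{i'i'}(-u)$. The last two contribute
$$u^{-2}\big(u+z-\tfrac12+[i\le k]\big)\big(u-z-\tfrac12+[i\le n-k]\big).$$
This is invariant under $(k,z)\mapsto(n-k,-z)$. So the two irreducible modules have the same highest weight and are isomorphic. The normalized isomorphism is the unique solution of a linear system whose coefficients are polynomial in $z$. It is therefore rational in $z$.

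For $\sigma\in H$, define $I_\sigma$ by composing these operators along any word for $\sigma$. It is generically invertible, and it is $\hat Y$-linear when $\sigma\in W$.

### 5.2. Proofs of Theorem 1(c), Theorem 3 and Proposition 4

Fix $\nu$, $w\in W$ and $y\in\hat Y$. The traces of $y$ on $V(p)$ and $V(wp)$ are polynomials in $\mu$. They agree generically, hence everywhere. Traces determine composition factors, so, using (T),
$$[V(wp)]=[V(p)],\qquad L(wp)\cong L(p).\tag{3}$$
Every $W$-orbit contains a parameter with $\lambda$ dominant. Theorem 1(c) now follows from Proposition 9.

For the first formula of Theorem 3, apply the exact functor $\mathcal F_\lambda$ to a composition series of $M_\mu$, and use Proposition 9, Lemma 8 and (S). If $(\lambda,\mu')$ is not a parameter, then $\mathcal F_\lambda M_{\mu'}=0$, and so $\mathcal F_\lambda L_{\mu'}=0$.

For the second formula, apply $\mathcal F_\lambda$ to
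$$[L_{w\mu^-}]=\sum_{x\le w}(-1)^{\ell(w)-\ell(x)}P_{x,w}(1)[M_{x\mu^-}].$$
This is the Kazhdan–Lusztig formula of Beilinson–Bernstein and Brylinski–Kashiwara, extended to all weights by results of Jantzen and Soergel [H, Chapters 7, 8, 13]. Theorem 3 is proved.

Now consider type D, and let $\operatorname{sgn}$ be the nontrivial character of $\langle r\rangle$. By Clifford theory, $L(p)$ is irreducible over $Y$ unless $L(p)\cong L(p)\otimes\operatorname{sgn}$. In that case it splits as stated in Proposition 4. The operator $I_{s_m}$ shows that $L(p)\otimes\operatorname{sgn}\cong L(s_mp)$.

We claim that $L(p)\cong L(s_mp)$ if and only if $s_mp\in Wp$. One direction is (3). Conversely, an isomorphism is $A$-linear by (S). The algebra $A$ contains the image of the diagonally embedded centre of $U(\mathfrak f)$, which acts on $\mathcal F_\lambda Z$ as it does on $M_\lambda$. So $s_m\lambda\in W\lambda$. We can therefore move $p$ and $s_mp$ by $W$ to reduced parameters with the same first component. These coincide by Theorem 3, which proves the claim.

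The condition $s_mp\in Wp$ says that $p$ is fixed by a signed permutation with an odd number of sign changes. Such a permutation has a negative cycle, on which $\lambda$ and $\mu$ must vanish. Conversely, if $\lambda_a=\mu_a=0$, then changing the $a$-th sign fixes $p$. So the condition says that $p$ is split. This proves the assertions about $L(p)$ and about irreducibility.

If $p$ is not split, then $L(p)$ is a $Y$-composition factor of $Yv_p$. It contains the eigenvalue $t(p)$ of $rhr$, whose eigenspace in $V(p)$ is spanned by $rv_p$. Hence $rv_p\in Yv_p$, and $Yv_p=\hat Yv_p$.

If $p$ is split, $V(p)$ cannot be cyclic over $Y$. Otherwise the image of $v_p$ would generate the quotient $L(p)$ over $Y$, whereas by (T) it lies in one summand. Lemma 5 gives the cocyclic case. Proposition 4 is proved. ∎

### 5.3. Proof of Theorem 1(a) and (b)

For generic $\mu$ we now know that $V(p)$ is irreducible over $Y$. So $I_\sigma$ is unique, and $I_{\tau\sigma}(p)=I_\tau(\sigma p)I_\sigma(p)$ as rational functions. We also have:

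> **(R)** If $V(p)$ is cyclic, every $I_\sigma$ is regular at $p$.

Indeed, choose elements $y_j$ of $Y$, or of $Y\cup Yr$ in type D, such that the $y_jv_p$ form a basis. They still form a basis for nearby $\mu$. Moreover $I_\sigma y_jv_p=\pm y_jv_{\sigma p}$ is polynomial in $\mu$.

**Lemma 10.** Let a generator $s$ be the reflection in a simple root $\alpha$.

* If neither $\alpha$ nor $-\alpha$ is critical, $I_s$ is regular and invertible at $p$.
* If $\alpha$ is critical, $I_s$ is regular and not invertible at $p$.
* If $-\alpha$ is critical, $I_s$ has a pole at $p$.

*Proof.* For fixed $\nu$, both $I_s$ and the criticality of $\pm\alpha$ depend only on $\langle\mu,\alpha^\vee\rangle$. Keeping this number fixed, move $\mu$ so that $\langle\mu,\beta^\vee\rangle\notin\mathbb Z$ for all roots $\beta\ne\pm\alpha$.

In the first case $V(p)$ and $V(sp)$ are irreducible. By (R), $I_s(p)$ and $I_s(sp)$ are regular, and they are mutually inverse.

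In the second case $\lambda$ and $-s\lambda$ are dominant. So $V(p)$ is cyclic and $V(sp)$ is cocyclic, by Proposition 9 and Lemma 5. By (R), $I_s$ is regular at $p$. If it were invertible, $V(p)$ would be both cyclic and cocyclic, hence irreducible. This contradicts Theorem 1(c).

In the third case $\alpha$ is critical for $sp$. So $I_s(sp)$ is regular and not invertible, and its inverse $I_s(p)$ has a pole. ∎

*Proof of (a).* Factor $I_\sigma$ along a reduced word. Apart from constant invertible factors in type D, there is one factor for each $\alpha\in\Delta_\sigma$. It is a function of $\langle\mu,\alpha^\vee\rangle$ alone. By Lemma 10 it has a pole exactly when $-\alpha\in\operatorname{Cr}(p)$. It is regular and not invertible exactly when $\alpha\in\operatorname{Cr}(p)$.

It remains to see that poles do not cancel. Suppose that the factor for $\alpha$ has a pole at $p$. Then it has a pole along the whole hyperplane through $p$ on which $\langle\mu,\alpha^\vee\rangle$ is constant. Distinct positive roots are not proportional, so all other factors are regular and invertible on a dense subset of this hyperplane. There $I_\sigma$ is not regular. Its regular locus is open, so it is not regular at $p$.

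*Proof of (b).* By Lemma 5 it is enough to treat cyclicity. We induct on the number of positive roots $\beta$ of the root system $B_m$ with $\operatorname{Re}(\lambda,\beta)<0$. If there are none, $\lambda$ is dominant. Then $V(p)$ is cyclic and $\operatorname{Cr}(p)\subset\Delta^+$.

Otherwise some generator $s$ lowers this number. If $s=s_m$ in type D, then $I_s$ is invertible and $s\Delta^+=\Delta^+$. So neither condition changes on passing to $sp$.

In the remaining cases $s=s_\alpha$ with $\operatorname{Re}(\lambda,\alpha)<0$, so $\alpha$ is not critical. If $-\alpha$ is not critical either, then $I_s(p)$ is an isomorphism. Since $s$ permutes $\Delta^+\setminus\{\alpha\}$, again neither condition changes.

If $-\alpha$ is critical, the image of $I_s(sp)$ is a proper submodule of $V(p)$ containing $v_p$. Then both conditions fail. ∎

## 6. All irreducible modules

*Proof of Theorem 2.* The first assertions follow from (3) and from choosing $\lambda$ dominant. If $\operatorname{Cr}(p)\subset\Delta^+$, then $V(p)$ is cyclic, $V(-p)$ is cocyclic, and $I_{-1}$ is regular at $p$. Its image is generated by $v_{-p}$, and each nonzero submodule of the image contains $v_{-p}$. So the image is irreducible, and $V(p)/\ker I_{-1}(p)\cong L(p)$.

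For the last assertion we use two known facts about finite-dimensional modules.

* Every irreducible $Y$-module is similar to a subquotient of $U\otimes P$, where $U$ is an irreducible evaluation module and $P$ is an irreducible $Y(\mathfrak{gl}_n)$-module [Mo1, Introduction and Theorems 4.8, 5.9, 6.7]. Molev's convention differs from ours by the automorphism $T(u)\mapsto T^t(-u)$, which reverses tensor products.
* Every such $P$ is similar to a subquotient of a tensor product of modules $P^k_z$ [KNP, §1.3].

We show that $U$ or $U^r$ is similar to a subquotient of some $V(p)$. The highest weight of one of them is a sum of weights $(1,\dots,1,0,\dots,0)$ and at most one weight $(\frac12,\dots,\frac12)$. So, for a suitable type and $m$, one of them occurs in the $\mathfrak g$-module $E$. The actions of $\mathfrak g$ and $\mathfrak f$ on $E$ commute. Hence it also occurs in $E/\mathfrak n^-E=\bigoplus_\lambda\mathcal F_\lambda\mathbb C$, where $\mathbb C$ is the trivial $\mathfrak f$-module.

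On $\mathbb C\otimes E$ we have $F=0$ and $\Phi\Psi=\Gamma+N/2$. Therefore
$$\Sigma(u)=\frac{u+\kappa/2}{u+c}\Big(1+\frac{\Gamma}{u+\kappa/2}\Big).$$
So $\mathcal F_\lambda\mathbb C$, which is a quotient of $\mathcal F_\lambda M_\rho=V(\lambda,\rho)$, is similar to an evaluation module. This proves the statement about $U$.

Thus, up to similarity and twisting by $r$, every irreducible $Y$-module is a $Y$-composition factor of some $V(p)$. Theorem 3 and Proposition 4 identify these factors. ∎

Theorem 1 also controls tensor products of arbitrary irreducible modules. Cut $\{1,\dots,m\}$ into consecutive blocks $J_1,\dots,J_k,J_0$, in this order. Let $\Delta_J$ consist of the roots supported on $J_0$ and the roots $\varepsilon_a-\varepsilon_b$ with $a,b$ in one block.

Put $U_0=L(p|_{J_0})$, or $U_0=V_0$ if $J_0$ is empty. For $s\ge1$, let $U_s$ be the irreducible $Y(\mathfrak{gl}_n)$-module whose highest weight is the product of those of the $P^{\nu_a}_{\mu_a}$, $a\in J_s$.

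**Corollary 11.** If $\operatorname{Cr}(p)\subset\Delta_J$, then $U_0\otimes U_k\otimes\dots\otimes U_1$ is an irreducible $\hat Y$-module.

*Proof.* The Weyl group of $\Delta_J$ changes neither the hypothesis nor the modules $U_s$. Making $\lambda$ dominant for $\Delta_J$, we may assume that $\operatorname{Cr}(p)\subset\Delta^+$.

Let $\sigma$ reverse each of $J_1,\dots,J_k$ and change all signs in $J_0$. Then $\operatorname{Cr}(\sigma p)\subset\Delta^-$. So $I_\sigma(p)$ maps a cyclic module to a cocyclic one, and its image is irreducible.

This operator is the tensor product of $I_{-1}$ for $J_0$ and of $Y(\mathfrak{gl}_n)$-intertwiners $R_s$ for the other blocks. All of them are regular by (R). Up to a twist by $r$ or $\operatorname{sgn}$, its image is
$$U_0\otimes\operatorname{im}R_k\otimes\dots\otimes\operatorname{im}R_1 .$$
Each $\operatorname{im}R_s$ must then be irreducible. It contains the product of the highest vectors, so it is $U_s$. ∎

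Up to similarity, $U_1,\dots,U_k$ are arbitrary finite-dimensional irreducible $Y(\mathfrak{gl}_n)$-modules. Shifting the spectral parameter of $U_s$ adds a constant to the $\mu_a$ with $a\in J_s$. So the product is irreducible for all shifts outside finitely many explicit hyperplanes.
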